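\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\Bellb}{\boldsymbol{B}^{\mathrm b}}
\newcommand{\BG}{\mathfrak{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\rR}{{\mathrm R}}
\newcommand{\rL}{{\mathrm L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Proposition}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Cond}[Le]{Condition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\numberwithin{equation}{section}

\title{Bellman functions on simple non-convex domains:\\ a proof without evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
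Ivanisvili, Stolyarov, Vasyunin, and Zatitskii proved that the Bellman function of an integral
functional on a planar domain between two convex curves is the minimal locally concave function,
that it is glued from finitely many standard pieces, and that it has optimizers. Their proof deforms
the domain and tracks the pieces. We give a short self-contained proof in which the domain stays
fixed. The pieces are read off from minimality, and the link with the Bellman function comes from a
description of the distributions of test functions by linear inequalities.
\end{abstract}

\tableofcontents

\section{Introduction}

Many sharp inequalities for functions on an interval amount to computing one function of two
variables, the Bellman function of the problem. For $\BMO$ and for the Muckenhoupt and Gehring
classes, its domain lies between two convex curves. The memoir~\cite{ISVZ} describes this function
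for a general domain of that kind and general boundary data. The purpose of this paper is to obtain
the same description by a much shorter route.

\subsection{Examples and earlier work}

The strip $x_1^2\le x_2\le x_1^2+\varepsilon^2$ corresponds to a ball of $\BMO$, and the domain
$1\le x_1x_2\le\delta$, $x_1>0$, to $A_2$ weights. The first exact Bellman functions for these classes
appeared in~\cite{Va} and~\cite{SV}. General boundary data on the strip were treated in~\cite{IOSVZ}
and~\cite{Evo}, and general domains in~\cite{ISVZ}.

The proof in~\cite{ISVZ} lists the possible local figures, assembles a candidate on a thin domain,
and then widens the domain, following the figures as they grow, shrink, and collide. It relies
on~\cite{Evo} for the combinatorics of the collisions. It also relies on the duality theorem
of~\cite{SZ16} (see~\cite{SZ24} for a generalization), which is proved by means of martingales and
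extensions of the domain. Dobronravov~\cite{Do} has recently studied the sets on which a minimal locally
concave function is affine, in any dimension. He shows that extremal segments can reach the free
boundary only tangentially, and leaves smoothness to later work.

Our proofs use none of these results, but they borrow several ideas. Lemma~\ref{comparison} is a form of
the hereditary principle of~\cite{SZ16,Do}. Deducing smoothness from the contact points of supporting
planes is customary for convex envelopes, see~\cite{CNS}. The formulas on fences, the logarithmic
optimizers, the curve of running averages in Lemma~\ref{jensen}, and the plan of passing optimizers
from one figure to the next come from~\cite{SV,IOSVZ,ISVZ}. Riesz's rising sun argument was applied to
rearrangements by Klemes~\cite{Kl} and Korenovskii~\cite{Ko}. It is known from~\cite{SZ16,SZ21} that
distributions of test functions may be rearranged and mixed. We have not found the linear description
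of these distributions (Theorem~\ref{linear}) in the literature.

\subsection{Plan of the exposition}

Section~\ref{setting} states the problem and the theorem. In Section~\ref{smooth} we show that the minimal
locally concave function is $C^1$-smooth. In Section~\ref{foliation} we show that its foliation is
finite. The reason is that the tangent planes at different points of the fixed boundary are different
as long as the torsion keeps its sign and the force does not vanish, so the extremals issuing from
these points cannot cross. This replaces both the list of figures and the evolution.
Section~\ref{distributions} describes the distributions of test functions, which replaces the duality
theorem. Optimizers are built in Section~\ref{optimizers}. Statement numbers from~\cite{ISVZ} refer to
its arXiv version.

\section{Setting and statement of the theorem}\label{setting}

\subsection{Domains}

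Let $T=(t_-,t_+)$ be an open interval, possibly unbounded. Let $q<Q$ be $C^2$-smooth functions on $T$
with $q'',Q''>0$, and let
\[
\Omega=\{x\in\mathbb R^2\colon x_1\in T,\ q(x_1)\le x_2\le Q(x_1)\}.
\]
The curves $g(t)=(t,q(t))$ and $p(c)=(c,Q(c))$ are the \emph{fixed} and the \emph{free} boundary. Their
tangent lines are the zero sets of the affine functions
\[
h_t(x)=x_2-q(t)-q'(t)(x_1-t),\qquad A_c(x)=x_2-Q(c)-Q'(c)(x_1-c).
\]
We assume that each line $\{A_c=0\}$ meets the fixed boundary at two points $g(a(c))$ and $g(b(c))$,
where $a(c)<c<b(c)$, and that $a$ and $b$ map $T$ onto $T$. By the implicit function theorem, $a$ and $b$
are $C^1$-smooth and $a',b'>0$. Every domain $\Omega_\varepsilon$ of~\cite{ISVZ} has this form once its
boundaries are parametrized by the first coordinate.

The compact convex set $C_c=\{x\in\Omega\colon A_c(x)\le0\}$ is called a \emph{cap}. Its boundary
consists of the arc $g([a(c),b(c)])$ and a chord, which we call the \emph{lid}. Every segment in $\Omega$
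lies in a cap: take $c$ at which its vertical distance to the free boundary is least. Every $x\in\Omega$
lies on a chord of $C_{x_1}$ parallel to the lid. Two points \emph{see} each other if the segment between
them lies in $\Omega$. Since $\partial_cA_c(x)=Q''(c)(c-x_1)$,
\begin{equation}\label{mono}
A_c(x)\le A_{c'}(x)\quad\text{whenever $c$ lies between $c'$ and $x_1$}.
\end{equation}

Put $w_\rR(t)=p(b^{-1}(t))$ and $w_\rL(t)=p(a^{-1}(t))$. The \emph{right tangents}
$S_\rR(t)=[g(t),w_\rR(t)]$ foliate $\Omega$, and so do the \emph{left tangents}
$S_\rL(t)=[g(t),w_\rL(t)]$. The reflection $x_1\mapsto-x_1$ interchanges the two families, so we usually
treat the right one and drop the index. Let $\kappa(t)$ be the slope of the tangent; then
$\kappa_\rR<q'<\kappa_\rL$. Define $\lambda$ by $w'=\lambda(g-w)$, and put $\omega=\exp\int\lambda$ and
$\pi(t)=\omega(t)h_t(w(t))>0$. The function $\omega_\rR$ increases and $\omega_\rL$ decreases.
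Differentiation gives
\begin{equation}\label{weights}
(\omega w)'=\omega'g,\qquad \pi'=\frac{q''}{q'-\kappa}\,\pi.
\end{equation}
The standing assumptions (2.1.7) and (2.1.8) of~\cite{ISVZ} read as follows. We use them only where we
say so.

\begin{Cond}\label{D}
$(1+|w_\rR-g|)\,\omega_\rR\to0$ as $t\to t_-$, and $(1+|w_\rL-g|)\,\omega_\rL\to0$ as $t\to t_+$.
\end{Cond}

\subsection{The extremal problem and conditions on $f$}

We write $\av{\cdot}{J}$ for the average over an interval $J$ and omit the index if $J=(0,1)$. A function
$\psi\colon(0,1)\to T$ is a \emph{test function for} $x$ if $g(\psi)$ is summable, $\av{g(\psi)}{}=x$, and
$\av{g(\psi)}{J}\in\Omega$ for all intervals $J\subset(0,1)$. For $f\colon T\to\mathbb R$, the
\emph{Bellman function} is
\[
\Bell(x)=\sup\{\av{f(\psi)}{}\colon \psi\text{ is a test function for }x\},\qquad x\in\Omega.
\]
A test function that attains the supremum is an \emph{optimizer}. We write $\Bellb$ for the supremum over
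the test functions whose range is relatively compact in $T$.

A function on $\Omega$ is \emph{locally concave} if it is concave on every segment in $\Omega$, that is, on
every cap. Let $\Lambda$ be the set of finite locally concave functions $G$ with $G\circ g\ge f$, and let
$\BG$ be their pointwise infimum.

We always impose the following regularity condition (Condition 2.1.10 in~\cite{ISVZ}).

\begin{Cond}\label{R}
The function $f$ is $C^2$-smooth, and finitely many \emph{break points} split $T$ into intervals on which
$K=f''/q''$ is monotone.
\end{Cond}

In particular, $K$ and $f$ are monotone near $t_\pm$, so the integrals below make sense. The first
summability condition is Condition 2.1.13 in~\cite{ISVZ}. The second is the form of it that suits all
domains. Neither depends on $v\in T$.

\begin{Cond}\label{S}
$\int_{t_-}^vf'\omega_\rR\,dt>-\infty$ and $\int_v^{t_+}f'\omega_\rL\,dt<+\infty$.
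\end{Cond}

\begin{Cond}\label{F}
$\int_{t_-}^v\pi_\rR\,dK>-\infty$ and $\int_v^{t_+}\pi_\rL\,dK<+\infty$.
\end{Cond}

\subsection{Bellman candidates}

We identify planes with affine functions. The planes tangent to the curve $\gamma=(g,f)$ at $t$ are
\[
L_{t,m}(x)=f(t)+f'(t)(x_1-t)+m\,h_t(x),\qquad m\in\mathbb R.
\]
Taylor's formula and differentiation (for a continuous $m(t)$ of locally bounded variation) give
\begin{align}
L_{t,m}(g(s))-f(s)&=\int_t^s(s-u)\big(m-K(u)\big)q''(u)\,du,\label{taylor}\\
dL_{t,m(t)}(x)&=\big(K(t)-m(t)\big)q''(t)(x_1-t)\,dt+h_t(x)\,dm(t).\label{dL}
\end{align}

An \emph{extremal} of a function is a segment in $\Omega$ on which it is affine. Let $G\in C^1(\Omega)$ be
locally concave and let $G\circ g=f$. Its tangent plane at $g(t)$ is $L_t=L_{t,m(t)}$, where
$m(t)=\partial_2G(g(t))$. We will often use that \emph{the tangent plane is constant along an extremal}.
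Indeed, the tangent plane at a point $z$ of an extremal equals $G$ on the extremal and majorizes $G$ at all
points that see $z$. Hence it is also the tangent plane at any point $z'$ of the extremal such that $[z,z']$
lies in the interior of $\Omega$. At most three points of the extremal lie on $\partial\Omega$, and continuity
takes care of them.

A \emph{right fence} over an open interval $I\subset T$ is the union of the segments $S_\rR(t)$, $t\in I$,
and similarly for a \emph{left fence}. A \emph{chordal fence} is a union of chords
$[g(s(t)),g(t)]\subset\Omega$, $t\in I$, where $s\in C^1(I)$, $s(t)<t$, and $s'<0$. These chords are nested,
so a chordal fence lies in one cap.

\begin{Def}\label{standard}
A locally concave $G\in C^1(\Omega)$ with $G\circ g=f$ is a \emph{standard candidate} if there are finitely
many disjoint fences such that
\begin{enumerate}
\item[(a)] $G$ is affine on each segment of each fence and on each connected component of the complement of
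the fences;
\item[(b)] $m(t)>K(t)$ whenever $g(t)$ lies in a fence;
\item[(c)] $\pi_\rR(m-K)\to0$ at $t_-$ if a right fence extends to $t_-$, and $\pi_\rL(m-K)\to0$ at $t_+$ if
a left fence extends to $t_+$.
\end{enumerate}
\end{Def}

Such a function is explicit, since $G=L_t$ on the segment of a fence that issues from $g(t)$. On a chordal
fence $L_s=L_t$, which gives the \emph{cup equation} and the value of $m$:
\begin{equation}\label{cup}
\det\big(\gamma'(s),\gamma'(t),\gamma(t)-\gamma(s)\big)=0,\qquad m(t)=\frac{f'(t)-f'(s)}{q'(t)-q'(s)}.
\end{equation}
On a right or left fence, the identity $G(w(t))=L_t(w(t))$ shows that $m\in C^1$. Since $L_t$ is the tangent
plane at $w(t)$, differentiating this identity shows that \eqref{dL} vanishes at $x=w(t)$. This means that
\begin{equation}\label{ode}
m'=\frac{q''}{q'-\kappa}(K-m),\qquad\text{or equivalently}\qquad d\big(\pi(m-K)\big)=-\pi\,dK.
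\end{equation}

Definition~\ref{standard} describes the candidates that~\cite{ISVZ} builds from admissible graphs. The fences
are the edges, the components of the complement are the vertices, and $K-m$ is the force. A component that
meets the free boundary is bounded by at most two tangents. According to their orientation and to its trace on
the fixed boundary, it is an angle, a (multi)trolleybus, a (multi)birdie, or a multicup. The other components
are closed multicups, and the components without interior are fictitious vertices. The balance equations say
that $m$ is continuous.

\subsection{The theorem}

\begin{Th}\label{main}
Let $f$ satisfy Condition~\textup{\ref{R}}.
\begin{enumerate}
\item If Condition~\textup{\ref{F}} holds, then $\av{f(\psi)}{}\in[-\infty,+\infty)$ is well defined for every
test function, and $\Bell=\BG$. This function is finite, it is a standard candidate, and there is no other
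standard candidate.
\item If Condition~\textup{\ref{F}} fails, then $\Bellb=+\infty$ off the fixed boundary.
\item If the domain satisfies Condition~\textup{\ref{D}}, then Conditions~\textup{\ref{S}}
and~\textup{\ref{F}} are equivalent, and when they hold, every point of $\Omega$ has a non-decreasing optimizer.
\end{enumerate}
\end{Th}

This covers Theorems 2.2.7, 4.4.8, 5.3.1, and 5.3.2 of~\cite{ISVZ}. It also covers the domains that violate
Condition~\ref{D}, with one finiteness criterion in place of the four cases of Section~5.4 there. We do not
reprove the local scenarios by which the figures change as the domain widens. They are the means of proving
existence in~\cite{ISVZ}, and we have no need of them.

\section{Smoothness of the minimal function}\label{smooth}

In this section we assume $\Lambda\ne\varnothing$ and write $B=\BG$. The function $B$ is locally concave, and
it is finite because each point lies on a chord. Lowering a function on the fixed boundary preserves local
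concavity, so $B\circ g=f$. Minimality is used through the following lemma.

\begin{Le}\label{comparison}
Let $W$ be relatively closed in $\Omega$ and let $G$ be finite and locally concave on $\Omega$. If $G\ge B$ on
the relative boundary of $W$ and on the part of the fixed boundary that lies in $W$, then $G\ge B$ on $W$.
\end{Le}

\begin{proof}
Let $\tilde B=\min(B,G)$ on $W$ and $\tilde B=B$ elsewhere, and consider a segment in $\Omega$. On the open
segment $\tilde B$ is continuous. Near each point it is majorized by a concave function with the same value at
that point: by $\min(B,G)$ in the relative interior of $W$, and by $B$ elsewhere. So $\tilde B$ is concave on the
open segment. At the endpoints it does not exceed its limits, since this is true for $B$ and $G$. Thus
$\tilde B\in\Lambda$, and $\tilde B=B$.
\end{proof}

We begin with the planes that will turn out to be tangent to $B$ along the fixed boundary.

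\begin{Le}\label{slope}
There is a continuous function $m\ge K$ on $T$ such that $L_t=L_{t,m(t)}$ majorizes $B$ on $C_c$ whenever
$t\in[a(c),b(c)]$. If $a(c)<t<b(c)$, no smaller value of $m(t)$ has this property.
\end{Le}

\begin{proof}
Let $a(c)<t<b(c)$. By Lemma~\ref{comparison}, the least $m$ with $L_{t,m}\ge B$ on $C_c$ is the supremum of
$(B-L_{t,0})/h_t$ over $\partial C_c\setminus\{g(t)\}$. By~\eqref{taylor}, at $g(s)$ this ratio is a weighted
mean of $K$ between $t$ and $s$. It is jointly continuous in $s$ and $t$, with the value $K(t)$ at $s=t$. On the
lid, $B$ is bounded and $h_t$ is separated from zero, locally uniformly in $t$. So the supremum is finite,
continuous in $t$, and at least $K(t)$. It does not depend on $c$, because by concavity $L_{t,m}\ge B$ on $C_c$ as
soon as this holds near $g(t)$. The cases $t=a(c)$ and $t=b(c)$ follow by continuity.
\end{proof}

We say that a plane $P$ \emph{supports} $B$ at $x$ if $P(x)=B(x)$ and $P\ge B$ on $C_{x_1}$. We say that $P$ is
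\emph{tangent at} $t$ if $P=L_{t,m}$ for some $m$.

\begin{Le}\label{interior}
The function $B$ is locally Lipschitz on $\Omega$ and $C^1$-smooth in its interior. Let $P$ be the tangent plane
at an interior point $x$, or a limit of tangent planes at interior points tending to $x$. Then $P$ supports $B$ at
$x$ and is tangent at some $t\in[a(x_1),b(x_1)]$. In particular, every point off the fixed boundary is joined to
the fixed boundary by an extremal.
\end{Le}

\begin{proof}
Let $x$ be an interior point, let $c=x_1$, and let $P$ support $B$ at $x$. Suppose $P$ is tangent at no point of
$[a(c),b(c)]$. Then $P\circ g-f$ is positive inside this interval and has at most simple zeros at its ends. Hence
$P+\eta A_c\ge B$ on $\partial C_c$ for a small $\eta>0$. By Lemma~\ref{comparison} this inequality holds at $x$,
which is false because $A_c(x)<0$.

If $P$ and $P'$ support $B$ at $x$, then so does $(P+P')/2$, and it is tangent at some $t\in[a(c),b(c)]$. The
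functions $P\circ g-f$ and $P'\circ g-f$ are non-negative on $[a(c),b(c)]$, and their sum has a double zero at $t$.
So both planes are tangent at $t$. They agree at $x$ and $h_t(x)>0$, whence $P=P'$. Thus the concave function
$B|_{C_c}$ is differentiable at $x$, and $B$ is $C^1$-smooth in the interior of $\Omega$.

If $P=L_{t,m}$, then $m\ge K(t)$ by~\eqref{taylor}, and $m\le m(t)$ because $P(x)=B(x)\le L_t(x)$. So $\nabla B$ is
bounded when $x_1$ ranges over a compact subset of $T$, and $B$ has a locally Lipschitz extension from the interior
to $\Omega$. The extension equals $B$ at $p(c)$, since $B$ is continuous inside the lid. It equals $B$ at $g(t)$,
since $B$ is concave and does not exceed $L_t$ on the vertical segment above $g(t)$. The claim about limits now
follows by continuity. Finally, the segment $[x,g(t)]$ is an extremal, because on it $B$ is concave and at most
$P$, with equality at both ends.
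\end{proof}

Extremals make convenient cuts, since an affine majorant has to be checked only at their ends.

\begin{Le}\label{cuts}
Let $c_1<c_2$, and let $E_i$ be an extremal joining $p(c_i)$ to the fixed boundary. Let $W\subset\Omega$ be the
closed set of points that lie to the right of $E_1$ and to the left of $E_2$. If a plane $P$ majorizes $B$ at
$p(c_1)$, at $p(c_2)$, and on $g([a(c_1),b(c_2)])$, then $P\ge B$ on $W$.
\end{Le}

\begin{proof}
Since $E_i\subset C_{c_i}$, the lower ends of the $E_i$ and the part of the fixed boundary in $W$ lie on
$g([a(c_1),b(c_2)])$. So $P\ge B$ on $E_1\cup E_2$, and Lemma~\ref{comparison} applies.
\end{proof}

\begin{St}\label{C1}
We have $B\in C^1(\Omega)$, and the tangent plane at $g(t)$ is $L_t$.
\end{St}

\begin{proof}
The gradient is locally bounded, so it suffices to show that the limit plane at each boundary point is unique. A limit
plane at $g(t)$ supports $B$ there, so it is $L_{t,m}$ with $m\ge m(t)$. On the other hand, concavity on vertical
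segments gives, for interior $x$,
\[
\partial_2B(x)\le\frac{B(x)-f(x_1)}{x_2-q(x_1)}\le m(x_1).
\]
Hence $m=m(t)$.

Let $P\ne P'$ be limit planes at $p(c)$. We cannot have $P'=P-\eta A_c$ with $\eta>0$, for then
$P'\circ g-f\ge\eta|A_c\circ g|$ on $[a(c),b(c)]$, and $P'$ would be tangent at no point of this interval. The same
holds with the planes interchanged. So $p(c)$ is the only point of the lid where $P=P'$.

Put $\bar P=(P+P')/2$. Then $\bar P\circ g>f$ on $[a(c),b(c)]$. Indeed, equality at $t$ would give
$P(g(t))=P'(g(t))=f(t)$. Then $t$ would not be an endpoint, so both planes would be tangent at $t$, and they would
coincide because they agree at $p(c)$. On the lid we have $B\le\min(P,P')=\bar P-\sigma|x_1-c|$ with $\sigma>0$. The
points $p(c\pm r)$ are within $O(r^2)$ of the points of the lid with the same abscissas, and $B$ is locally Lipschitz.
So $B<\bar P$ at $p(c\pm r)$ for small $r>0$. If $r$ and then $\delta>0$ are small enough, Lemma~\ref{cuts} applies to
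$\bar P-\delta$ and the points $c\pm r$. It gives $B(p(c))\le B(p(c))-\delta$, a contradiction.
\end{proof}

\section{The foliation}\label{foliation}

We keep the assumptions and the notation of Section~\ref{smooth} until Proposition~\ref{finite}.

\subsection{Partners}

Let $\Sigma\subset T$ be the closed set formed by the break points and the zeros of $m-K$. Below, $J$ denotes a
component of $T\setminus\Sigma$.

\begin{Le}\label{distinct}
The set $\Sigma$ has finitely many components, and $L_t$ is constant on each of them. The planes $L_t$, $t\in J$, are
pairwise distinct.
\end{Le}

\begin{proof}
Let $J_0$ be one of the open intervals of Condition~\ref{R}; say, $K$ does not decrease on it. Let $t\in J_0$ and
$m(t)=K(t)$. For $s>t$ close to $t$ we have $L_t(g(s))\ge f(s)$, so \eqref{taylor} forces $K(s)=K(t)$ and
$L_t(g(s))=f(s)$. Then $[g(t),g(s)]$ is an extremal, whence $L_s=L_t$ and $m(s)=K(s)$. By continuity, these equalities
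extend to all $s\in J_0$ to the right of $t$. So $\Sigma\cap J_0$ is empty or is an interval on which $L_t$ is constant.
This proves the first claim.

Let $L_s=L_t$ for two points $s<t$ of $J$. The number $m(s)=m(t)$ exceeds $K$ at both ends of $[s,t]$, hence on the whole
interval, since $K$ is monotone there. Then \eqref{taylor} gives $L_t(g(s))>f(s)=L_s(g(s))$, a contradiction.
\end{proof}

Since the tangent plane is constant along extremals, we conclude that \emph{extremals issuing from different points of
$g(J)$ are disjoint, and no extremal joins two points of $g(J)$}.

\begin{Def}
A point $y$ is a \emph{partner} of $t\in J$ if $[g(t),y]$ is an extremal and $y$ is of one of four kinds:
\[
\text{(1) } y=g(s),\ s<t;\qquad \text{(2) } y=w_\rR(t);\qquad \text{(3) } y=w_\rL(t);\qquad \text{(4) } y=g(s),\ s>t.
\]
\end{Def}

If there were no partner, we could tilt the plane $L_t$ down.

\begin{Le}\label{partner}
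Every $t\in J$ has a partner.
\end{Le}

\begin{proof}
Suppose not, and put $c_1=b^{-1}(t)$, $c_2=a^{-1}(t)$. If $L_t=B$ at a point that sees $g(t)$, then the segment from
$g(t)$ to that point is an extremal. Hence $L_t>B$ at $p(c_1)$, at $p(c_2)$, and at $g(s)$ for
$s\in[a(c_1),b(c_2)]\setminus\{t\}$. Moreover, the ratio $(L_t(g(s))-f(s))/h_t(g(s))$ tends to $m(t)-K(t)>0$ as $s\to t$.
So $P=L_t-\eta h_t$ satisfies the hypotheses of Lemma~\ref{cuts} for a small $\eta>0$. The extremals $E_i$ end at points
$g(t_i)$ with $t_1\le b(c_1)=t=a(c_2)\le t_2$, and $t_i\ne t$ because $t$ has no partner. Thus $B\le P$ near $g(t)$, which
contradicts $\partial_2B(g(t))=m(t)$.
\end{proof}

\begin{Le}\label{order}
Finitely many points split $J$ into open intervals on each of which the partner is unique, has constant kind, and depends
continuously on $t$. If it is $g(s(t))$, then $s(t)\notin\Sigma$, $s\in C^1$, and $s'<0$.
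\end{Le}

\begin{proof}
Order $\partial\Omega\setminus g(J)$ as follows. First comes the fixed boundary to the left of $J$, from right to left;
then the free boundary, from left to right; then the fixed boundary to the right of $J$, from right to left. The ends of
disjoint segments in $\Omega$ cannot interlace. Hence, if $t<t'$ are in $J$, every partner of $t$ strictly precedes every
partner of $t'$.

It follows that the kind does not decrease from $t$ to $t'$. The only case not excluded at once is kind 3 followed by
kind 2. It is impossible if $g(t)$ sees $g(t')$, since then $w_\rR(t')$ does not lie to the right of $w_\rL(t)$. Any two
points of $J$ are joined by a finite increasing chain of such pairs, so it is impossible in general. Thus $J$ splits into
at most four intervals, inside each of which all partners are of one kind. For kinds 2 and 3 we are done.

Consider kind 1; kind 4 is symmetric. By Lemma~\ref{distinct}, each component of $\Sigma$ contains partners of at most one
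$t\in J$. Remove these $t$. If a remaining $t$ has partners $g(s_1)$ and $g(s_2)$ with $s_1<s_2$, then $L_{s_1}=L_{s_2}$. By
the same lemma, $(s_1,s_2)$ contains a component of $\Sigma$. These intervals are disjoint for different $t$ by the ordering,
so there are finitely many such $t$. Remove them as well.

Now $s(t)$ is single-valued and decreasing. It is continuous, because it stays locally in a compact subset of $T\setminus J$
and a limit of extremals is an extremal. The pair $(s(t),t)$ solves the cup equation~\eqref{cup}. The derivative of its
left-hand side in $s$ is $\det(\gamma''(s),\gamma'(t),\gamma(t)-\gamma(s))$. The last two vectors span the direction of the
graph of $L_s$, and $\gamma''(s)=(0,q''(s),f''(s))$ is transversal to this graph since $m(s)\ne K(s)$. So the derivative is
non-zero, and the same holds for the derivative in $t$. The implicit function theorem completes the proof.
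\end{proof}

We call $t$ \emph{regular} if it lies in one of the open intervals of Lemma~\ref{order}, and write $S(t)$ for the segment from
$g(t)$ to its partner. The other points of $T$ are \emph{singular}. By Lemma~\ref{distinct}, the singular points carry only
finitely many planes $L_t$.

\begin{St}\label{ab}
The segments $S(t)$ of kinds \textup{1, 2,} and \textup{3} form finitely many disjoint fences for which $B$ satisfies
\textup{(a)} and \textup{(b)} of Definition~\textup{\ref{standard}}.
\end{St}

\begin{proof}
Let $t$ be regular. The segments $S(t')$ with $t'$ close to $t$ fill a relative neighborhood of $S(t)$ in $\Omega$, and
$L_{t'}\ne L_t$ for $t'\ne t$. Therefore every extremal that meets $S(t)$ is contained in $S(t)$. In particular, the fences are
disjoint. Property (b) holds because they do not meet $g(\Sigma)$.

Let $x$ lie outside the fences. By Lemma~\ref{interior}, $x$ equals some $g(t)$ or is joined to it by an extremal, so the tangent
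plane at $x$ is $L_t$. If $t$ is regular, then $x\in S(t)$, so the partner $g(s)$ of $t$ is of kind 4. Then $s$ is singular, for
otherwise $S(t)=S(s)$ would belong to a chordal fence; and $L_t=L_s$. Thus the continuous function $\nabla B$ takes finitely many
values outside the fences, and $B$ is affine on each component of their complement.
\end{proof}

\subsection{Infinite fences}

To treat the ends of $T$ we need a supply of locally concave functions. For $c\in T$ put
\[
R_c(x)=A_c(x)\quad\text{if }x_1\le c,\qquad R_c(x)=\min(A_c(x),0)\quad\text{if }x_1\ge c.
\]
By~\eqref{mono}, $R_c=A_c$ on the caps $C_{c'}$ with $c'\le c$, and $R_c=\min(A_c,0)$ on the caps with $c'\ge c$. So $R_c$ is locally
concave. On $S_\rR(t)$ it equals $A_c$ if $b(c)\ge t$ and vanishes if $b(c)\le t$. The next lemma does not require
$\Lambda\ne\varnothing$.

\begin{Le}\label{barrier}
Let $\tilde m\ge K$ solve~\eqref{ode} for the right tangents on $(t_-,v]$. Then the function
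\[
G_{\tilde m}=-\int_{t_-}^v\tilde m'(\tau)\,R_{b^{-1}(\tau)}\,d\tau
\]
is finite and locally concave on $\Omega$. On $S_\rR(t)$ it equals $L_{t,\tilde m(t)}-L_{v,\tilde m(v)}$ if $t\le v$, and it vanishes
if $t\ge v$.
\end{Le}

\begin{proof}
We have $\tilde m'\le0$ by~\eqref{ode}. Since $A_{b^{-1}(\tau)}=h_\tau+(q'(\tau)-\kappa(\tau))(x_1-\tau)$, formulas~\eqref{dL}
and~\eqref{ode} give $\partial_\tau L_{\tau,\tilde m(\tau)}=\tilde m'(\tau)A_{b^{-1}(\tau)}$. Integrate this identity over $[t,v]$.
\end{proof}

\begin{St}\label{isstandard}
The function $B$ is a standard candidate.
\end{St}

\begin{proof}
Only (c) remains. Let a right fence contain $W=\bigcup_{t\le v}S_\rR(t)$. By~\eqref{ode}, the positive function $\pi(m-K)$ is monotone
near $t_-$. If it does not tend to zero, it is at least some $\theta>0$ on $(t_-,v]$. Then $\tilde m=m-\theta/\pi\ge K$ also
solves~\eqref{ode}, and $0\le-\tilde m'<-m'$.

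On $W$ we have $B=L_v+G_m$. The function $G=L_v+G_{\tilde m}$ equals $B$ on $S_\rR(v)$, and
$G(g(t))=f(t)+\theta h_v(g(t))/\pi(v)\ge f(t)$ for $t\le v$. By Lemma~\ref{comparison}, $G\ge B$ on $W$. However, for $t<v$ the value
$R_{b^{-1}(\tau)}(w(t))$ is positive if $\tau>t$ and zero otherwise. Hence $G<B$ at $w(t)$, a contradiction.
\end{proof}

\begin{St}\label{finite}
The set $\Lambda$ is non-empty if and only if Condition~\textup{\ref{F}} holds.
\end{St}

\begin{proof}
Assume Condition~\ref{F}, and let $K$ be monotone on $(t_-,v]$. If it does not decrease, then $f\le L_{v,K(v)}\circ g$ there
by~\eqref{taylor}, and we put $G^-=0$. If it does not increase, then $\tilde m(t)=K(t)-\pi(t)^{-1}\int_{t_-}^t\pi\,dK$ solves~\eqref{ode}
and is at least $K$, and we put $G^-=G_{\tilde m}$. In both cases $G^-\circ g$ vanishes to the right of $v$, and to the left of $v$ the
difference $f-G^-\circ g$ is majorized by an affine function of $g$. Construct $G^+$ symmetrically near $t_+$. On the fixed boundary any
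affine function is majorized by a multiple of $1+h_v$. Hence $G^-+G^++C(1+h_v)\in\Lambda$ for large $C$.

Conversely, let $\Lambda\ne\varnothing$ and suppose $\int_{t_-}^v\pi_\rR\,dK=-\infty$. Since $\pi_\rR$ increases, $K\to+\infty$ at $t_-$,
and so does $m\ge K$. Near $t_-$ the fixed boundary lies in a single fence or in a single component of the complement. In such a component
$m$ is constant, in a left fence it increases with $t$, and a chordal fence cannot extend to $t_-$. So it lies in a right fence. Then
\eqref{ode} gives $-\int_u^v\pi\,dK\le\pi(v)(m(v)-K(v))$ for $v$ close to $t_-$ and all $u<v$, a contradiction.
\end{proof}

\section{Distributions of test functions}\label{distributions}

\subsection{Linear description}

The function $A_c\circ g$ is convex and is negative exactly on $(a(c),b(c))$. Cutting off one of its positive tails, we get
\[
\rho_c^-=(A_c\circ g)\,\chi_{(t_-,b(c)]},\qquad \rho_c^+=(A_c\circ g)\,\chi_{[a(c),t_+)}.
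\]

\begin{Def}
For $c_0\in T$, let $\M_{c_0}$ be the set of probability measures $\mu$ on $T$ such that $g\in L^1(\mu)$ and
\begin{equation}\label{LP}
\int A_{c_0}\circ g\,d\mu\le0,\qquad \int\rho_c^-\,d\mu\le0\ \text{ for }c\le c_0,\qquad \int\rho_c^+\,d\mu\le0\ \text{ for }c\ge c_0.
\end{equation}
\end{Def}

If $\psi$ is the non-decreasing function on $(0,1)$ with distribution $\mu$, then
\begin{equation}\label{tail}
\int\rho_c^-\,d\mu=\int_0^\tau A_c(g(\psi))\qquad\text{whenever } b(c)=\psi(\tau).
\end{equation}

\begin{Th}\label{linear}
The distribution of a test function for a point of $C_{c_0}$ belongs to $\M_{c_0}$. Conversely, if $\mu\in\M_{c_0}$, then the non-decreasing
function with distribution $\mu$ is a test function for a point of $C_{c_0}$.
\end{Th}

\begin{proof}
Let $\psi$ be a test function for $x\in C_{c_0}$. The first inequality in~\eqref{LP} is clear, and the other two are symmetric, so let
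$c\le c_0$. We have $\rho_c^-\le A_c\circ g$ everywhere. If $x_1\le c$, this and~\eqref{mono} give
$\av{\rho_c^-(\psi)}{}\le A_c(x)\le A_{c_0}(x)\le0$.

If $x_1>c$, we use the rising sun argument. Put $\Psi(\tau)=\int_0^\tau(\psi-c)$ and $\Phi(\tau)=\min(\Psi(1),\max_{[0,\tau]}\Psi)$. The
function $\Phi$ is non-decreasing, agrees with $\Psi$ at $0$ and $1$, and is constant on each component $J$ of the open set
$\{\Phi\ne\Psi\}$. So $\av{\psi}{J}=c$. Since $\av{g(\psi)}{J}\in\Omega$, it follows that
$\av{\rho_c^-(\psi)}{J}\le A_c(\av{g(\psi)}{J})\le0$. Almost everywhere outside these intervals, $\psi-c=\Phi'\ge0$, and hence
$\rho_c^-(\psi)\le0$. Thus $\av{\rho_c^-(\psi)}{}\le0$.

Conversely, let $\psi$ be non-decreasing with distribution $\mu\in\M_{c_0}$. Suppose that $\av{g(\psi)}{[u,v]}$ lies strictly above the free
boundary; by continuity we may assume $0<u<v<1$. Then $\int_u^vA_c(g(\psi))>0$ for every $c$. Take $c$ with $b(c)=\psi(v)$. Positivity of the
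integral forces $\psi(u)<a(c)$, so $A_c(g(\psi))>0$ on $(0,u)$, and $\int\rho_c^-\,d\mu>0$ by~\eqref{tail}. Therefore $c>c_0$, that is,
$\psi(v)>b(c_0)$. Symmetrically, $\psi(u)<a(c_0)$. Thus $A_{c_0}(g(\psi))$ is positive outside $[u,v]$ and has a positive integral over
$[u,v]$. This contradicts the first inequality in~\eqref{LP}.
\end{proof}

The sets $\M_c$ are convex, and each segment in $\Omega$ lies in a cap. This gives the following.

\begin{Cor}\label{mix}
If $[y,z]\subset\Omega$, then any convex combination of the distributions of test functions for $y$ and $z$ is the distribution of a test
function for the same combination of $y$ and $z$. In particular, $\Bellb$ is locally concave, with values in $(-\infty,+\infty]$, and
$\Bellb\circ g\ge f$.
\end{Cor}

\subsection{Equality of the two functions}

The inequalities~\eqref{LP} say that the running average of a monotone test function sees its current value. This reduces the upper bound to
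one differentiation.

\begin{Le}\label{jensen}
Let $G\in C^1(\Omega)$ be locally concave and let $\mu\in\M_{c_0}$ have compact support in $T$. Then
$\int G\circ g\,d\mu\le G(\int g\,d\mu)$.
\end{Le}

\begin{proof}
Let $\psi$ be non-decreasing with distribution $\mu$. The function $\tau\mapsto\int_0^\tau A_{c_0}(g(\psi))$ is non-negative at
$\tau=\mu\{t<a(c_0)\}$. At $\tau=\mu\{t\le b(c_0)\}$ it equals $\int\rho^-_{c_0}\,d\mu\le0$. Let $\tau_0$ be a zero between these two points.
Then the averages of $g(\psi)$ over $(0,\tau_0)$ and $(\tau_0,1)$ lie in $C_{c_0}$, where $G$ is concave. (If one of the intervals is empty, we
ignore it.) So it suffices to prove the inequality on each of the two intervals, and by symmetry we take the first.

Let $0<\tau<\tau_0$ and $z(\tau)=\av{g(\psi)}{(0,\tau)}$. We have $\psi(\tau)=b(c)$ with $c\le c_0$. By~\eqref{tail}, $z(\tau)$ lies in the cap
$C_c$, and so does $g(\psi(\tau))$. Since $\tau z'=g(\psi)-z$, concavity on this cap gives
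\[
\big(\tau G(z)\big)'=G(z)+\nabla G(z)\cdot\big(g(\psi)-z\big)\ge G(g(\psi))\qquad\text{a.e.}
\]
The function $\tau G(z)$ is Lipschitz and tends to zero with $\tau$. Integrate over $(0,\tau_0)$.
\end{proof}

\begin{St}\label{equal}
If $\Lambda\ne\varnothing$, then $f(\psi)$ has a summable positive part for every test function $\psi$, and $\Bell=\Bellb=\BG$. If
$\Lambda=\varnothing$, then $\Bellb=+\infty$ off the fixed boundary.
\end{St}

\begin{proof}
Let $\Lambda\ne\varnothing$. Proposition~\ref{C1} and Lemma~\ref{jensen} give $\Bellb\le\BG$. Hence $\Bellb\in\Lambda$ by Corollary~\ref{mix}, and
$\Bellb=\BG$.

Now let $\psi$ be any test function for $x\in C_{c_0}$. For $u<a(c_0)$ and $v>b(c_0)$ put $\psi_{u,v}=\min(v,\max(u,\psi))$. This truncation
preserves~\eqref{LP}. Indeed, it does not increase $A_{c_0}(g(\psi))$. For $c\le c_0$, it does not increase $\rho_c^-(\psi)$ if $u\le a(c)$, and it
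makes $\rho_c^-(\psi)$ non-positive if $u>a(c)$. The case of $\rho_c^+$ is symmetric. So Lemma~\ref{jensen} gives
\[
\av{f(\psi_{u,v})}{}\le\BG\big(\av{g(\psi_{u,v})}{}\big)\le\max_{C_{c_0}}\BG.
\]
The function $f$ is monotone near $t_\pm$. Sending $u\to t_-$ and $v\to t_+$, first separately and then together, we get from monotone convergence
that the positive part of $f(\psi)$ is summable and that $\av{f(\psi)}{}\le\BG(x)$.

If $\Lambda=\varnothing$, then $\Bellb$ is infinite at some point. By concavity, it is infinite in the interior of any cap that contains such a point.
The interiors of neighboring caps overlap, so it is infinite in the interior of $\Omega$. By concavity on the lids, it is infinite on the free boundary
as well.
\end{proof}

\section{Optimizers}\label{optimizers}

\subsection{The summability conditions}

Optimizers on a right fence are built from the measure $d\omega=d\omega_\rR$. For the parabolic strip it is the distribution of a logarithm.

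\begin{Le}\label{log}
Assume Condition~\textup{\ref{D}}. The measure $d\omega$ on $(t_-,v]$ has mass $\omega(v)$ and barycenter $w(v)$. For $v$ close to $t_-$,
\begin{equation}\label{two}
\int_{t_-}^vf\,d\omega=\omega(v)f(v)-\int_{t_-}^vf'\omega\,dt=\omega(v)L_{v,K(v)}(w(v))-\int_{t_-}^v\pi\,dK.
\end{equation}
Consequently, Conditions~\textup{\ref{S}} and~\textup{\ref{F}} are equivalent.
\end{Le}

\begin{proof}
At $t_-$ we have $\omega\to0$ and $w'=\lambda(g-w)=o(\omega'/\omega^2)$, whence $\omega w\to0$. The coordinates of $g$ keep their signs near $t_-$, so the
first claim follows from~\eqref{weights}. Let $f$ and $K$ be monotone on $(t_-,v]$. By~\eqref{dL} with $m=K$,
\[
f(s)=f(v)-\int_s^vf'(t)\,dt=L_{v,K(v)}(g(s))-\int_s^vh_t(g(s))\,dK(t).
\]
Integrate against $d\omega(s)$ and apply Tonelli's theorem, using $\int_{t_-}^th_t\circ g\,d\omega=\omega(t)h_t(w(t))=\pi(t)$.
\end{proof}

\subsection{Optimizers for fences}

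Let $G$ be any standard candidate. Under Condition~\ref{D}, we say that $x$ is \emph{reached} if $\av{f(\psi)}{}=G(x)$ for some test function for $x$. Without
this condition, we ask only for test functions $\psi_k$ for $x$ with $\av{f(\psi_k)}{}\to G(x)$. The fixed boundary is reached. By Corollary~\ref{mix},
\emph{if the ends of an extremal are reached, then so are all its points}. In particular, the closures of the chordal fences are reached. Here and below
closures are taken in $\Omega$.

\begin{Le}\label{fence}
Consider a right fence over an interval $I$. Suppose that $\inf I=t_-$ or that $w(\inf I)$ is reached. Then the closure of the fence is reached.
\end{Le}

\begin{proof}
It suffices to reach the points $w(v)$, $v\in T\cap\bar I$. Let $u<v$ lie in $T\cap\bar I$, and let $\mu_u$ be the distribution of a test function for $w(u)$. Put
\[
\nu_t=\omega(u)\mu_u+\chi_{[u,t]}\,d\omega,\qquad u\le t\le v.
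\]
By~\eqref{weights}, $\nu_t$ has mass $\omega(t)$ and barycenter $w(t)$. Let $c_1=b^{-1}(u)$ and $c_0=b^{-1}(v)$, so that $\mu_u\in\M_{c_1}$. We claim that
$\mu_v=\nu_v/\omega(v)$ belongs to $\M_{c_0}$. The first inequality in~\eqref{LP} is an equality. On $[u,v]$ we have $\rho_c^+\le0$ if $c\ge c_0$, and
$\rho_c^-=0$ if $c\le c_1$, so these inequalities are inherited from $\mu_u$. Finally, if $c_1\le c\le c_0$ and $t=b(c)$, then
\[
\int\rho_c^-\,d\nu_v=\int\rho_c^-\,d\nu_t\le\int A_c\circ g\,d\nu_t=\omega(t)A_c(w(t))=0.
\]
Thus $\mu_v$ is the distribution of a test function for $w(v)$.

Since $G$ is affine on $S_\rR(t)$, we have $(G\circ w)'=\lambda(f-G\circ w)$, that is, $(\omega\,G\circ w)'=\omega'f$. Therefore
\begin{equation}\label{defect}
\omega(v)\Big(G(w(v))-\int f\,d\mu_v\Big)=\omega(u)\Big(G(w(u))-\int f\,d\mu_u\Big).
\end{equation}
So $w(v)$ is reached if $w(u)$ is.

It remains to reach $w(v)$ for $v$ close to $t_-$ when $\inf I=t_-$. By~\eqref{ode} and (c), we have $\pi(v)(m(v)-K(v))=-\int_{t_-}^v\pi\,dK$. Under
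Condition~\ref{D}, formula~\eqref{two} then reads
\[
\int_{t_-}^vf\,d\omega=\omega(v)L_v(w(v))=\omega(v)G(w(v)).
\]
The verification above, with $u=t_-$ and without the term $\omega(u)\mu_u$, shows that $d\omega/\omega(v)$ on $(t_-,v]$ is the distribution of a test function for
$w(v)$. So $w(v)$ is reached.

Without Condition~\ref{D}, let $\mu_u$ be the measure with barycenter $w(u)$ supported at the two ends of the lid through $w(u)$. By~\eqref{ode}, (b), and (c),
$K$ does not increase near $t_-$. Hence $f\ge L_{u,K(u)}\circ g$ on $(t_-,u]$ for $u$ close to $t_-$. The right-hand side of~\eqref{defect} is then at most
$\pi(u)(m(u)-K(u))$, which tends to zero as $u\to t_-$. It is non-negative, since $G$ is concave on the lid. So $w(v)$ is reached in this case too.
\end{proof}

\subsection{Global optimizers}

\begin{St}\label{global}
Every point of $\Omega$ is reached.
\end{St}

\begin{proof}
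We first reach the closures of the right fences, by induction from left to right. Consider a right fence over $I$ with $u=\inf I>t_-$, and let $w_\rR(u)=p(c)$.
Move from $p(c)$ to the left along the lid of $C_c$. Let $z$ be the first point that lies on the fixed boundary, in the closure of a chordal fence, or in the closure
of a preceding right fence; possibly $z=p(c)$. The point $z$ is reached.

The interval $(z,p(c)]$ meets neither the present nor the subsequent right fences, since they lie in $\{x_1>c\}$. It is a part of a left tangent, so it either lies in
a left fence or meets no fence at all. In both cases $G$ is affine on it. Since $G$ is $C^1$-smooth and affine on $S_\rR(u)$, the segment $[z,g(u)]$ is an extremal. It
contains $p(c)$, so $p(c)$ is reached, and Lemma~\ref{fence} applies. The left fences are treated symmetrically.

Any other point $x$ lies on a chord contained in $\Omega$. Follow this chord from $x$ in both directions up to the fixed boundary or the closure of a fence. We get an
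extremal whose ends are reached.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{finite} and~\ref{equal} give the second claim and the equality $\Bell=\BG$ in the first. By Proposition~\ref{isstandard}, this function is a standard
candidate. Any standard candidate $G$ belongs to $\Lambda$, so $\Bell=\BG\le G$, while $G\le\Bell$ by Proposition~\ref{global}. This proves uniqueness. The third claim
follows from Lemma~\ref{log} and Proposition~\ref{global}, and the optimizers may be taken non-decreasing by Theorem~\ref{linear}.
\end{proof}

\subsection{Concluding remarks}

The proof gives two formulas for the Bellman function:
\[
\Bell(x)=\min\{L_t(x)\colon x\text{ sees }g(t)\}=\sup\Big\{\int f\,d\mu\colon \mu\in\M_{x_1},\ \int g\,d\mu=x\Big\}.
\]
The second is a linear program. The monotonicity of forces, which drives the evolution in~\cite{ISVZ}, is now a consequence of the definitions in its non-strict form.
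If $Q$ increases while $q$ and $f$ stay fixed, then $\Bell$ does not decrease and keeps its boundary values. Hence $m$ does not decrease, and the force $K-m$ does not
increase.

\end{document}
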